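\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\H{\mathbb H}\def\C{\mathscr C}\def\L{\mathscr L}\def\F{\mathscr F}
\def\PP{\mathscr P}\def\d{{\rm d}}\def\e{{\rm e}}\def\x{{\bf x}}
\def\<{\langle}\def\>{\rangle}\def\vv{\varepsilon}\def\si{\sigma}
\def\dd{\delta}\def\kk{\kappa}\def\Ent{{\rm Ent}}\def\sech{{\rm sech}\,}

\title{\bf Donsker-Varadhan Large Deviations for Path-Distribution Dependent SPDEs with State Dependent Noise and without Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We prove the long time large deviation principle (LDP) for SPDEs whose noise depends on the solution, on its history and on its distribution. Neither dissipativity nor recurrence is assumed. The rate function is obtained by minimizing, over macroscopic paths, the integral of the Donsker-Varadhan entropies of the equations that the solution sees at infinity. For confined equations with non-degenerate noise it is the entropy of the equation with frozen distribution. For degenerate multiplicative noise, freezing the distribution can give the wrong answer. Already for a linear dissipative McKean-Vlasov SDE, the rate function is non-convex and depends on how fast the distribution converges, and a Lipschitz variant of this SDE satisfies no LDP at all.
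\end{abstract}

\section{Introduction}

Random variables $(\xi_t)_{t>0}$ in a Polish space satisfy the LDP with a lower semicontinuous rate function $I$ if
$$-\inf_{B^o}I\le\liminf_{t\to\infty}\frac1t\log\P(\xi_t\in B)\le\limsup_{t\to\infty}\frac1t\log\P(\xi_t\in B)\le-\inf_{\bar B}I$$
for all Borel sets $B$. The rate function is good if its level sets are compact. Donsker and Varadhan \cite{DV1,DV4} proved such a principle for the empirical measure of a Markov process, with the level 2 entropy function $J$ as rate function. Their theory and its extensions, such as \cite{Wu,JNPS}, rest on a strong form of recurrence and on some form of irreducibility.

The solution of a distribution dependent (McKean-Vlasov) equation is not a homogeneous Markov process. Ren and Wang \cite{RW} obtained the LDP for it by comparison with the \emph{frozen equation}, in which the distribution of the solution is replaced by its limit. Their comparison needs a dissipative drift and a noise that does not depend on the solution. In the presence of memory the noise has to be constant, and the non-constant case is recorded as open in \cite{RW} and in \cite[Section 6]{HRW}.

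We study what happens when the noise does depend on the solution. If it is non-degenerate and the nonlinear terms are bounded, the entropy of the frozen equation is still the rate function, also with memory and without dissipativity (Theorem \ref{T2}). If it degenerates, this is false. For instance, the equation
\begin{equation}\label{LIN}
\d X(t)=\{-aX(t)+c\,\E X(t)\}\d t+X(t)\d W^1(t)+\E X(t)\,\d W^2(t),\quad a>1+|c|,
\end{equation}
satisfies the dissipativity inequality of \cite{RW}, and its frozen equation does not involve $c$. Yet its rate function depends on $c$ (Theorem \ref{T4}). So the restriction on the noise in \cite{RW} is not only technical.

Our main result, Theorem \ref{T1}, gives the rate function that replaces $J$. It is an LDP for equations with finitely many unconfined directions. A logarithmic change of variables turns a multiplicative degeneracy into such a direction, so the theorem covers degenerate systems with any number of components (Theorem \ref{T3}), and it covers the stochastic replicator dynamics.

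The closest earlier works are the following. Fatras \cite{Fa} proved an LDP with a non-convex rate function for the empirical measure of a nearest neighbour walk on $\mathbb Z\cup\{\pm\infty\}$. Daures \cite{Da} proved a weak LDP for non-irreducible chains on $\R^d$. Dietz and Sethuraman \cite{DS} found that, for finite chains whose transition matrices tend to a reducible limit, the rate function remembers the speed of convergence. The use of one local process for each face, and of an integral of local rates, comes from the sample path LDP for queueing networks of Dupuis and Ellis \cite{DE} and Ignatiouk-Robert \cite{IR}. These works treat Markov chains without memory. We know of no earlier LDP of the present kind for multidimensional diffusions, even without memory and without dependence on the distribution.

\paragraph{Main idea of the study.} Two equations with different diffusion coefficients have mutually singular laws, so we do not compare probabilities. We compare the costs of controls, in the spirit of \cite{BD}. Lemma \ref{SH} shows that an approximate controlled trajectory, which may jump and may have slightly wrong coefficients, is shadowed by a true one at almost the same cost per unit time. Its proof combines a linear feedback, as in the asymptotic coupling of \cite{HMS}, with a saturated feedback that absorbs the jumps and the peaks of the control. We use the lemma once to close a piece of trajectory into a recurrent one, which gives the upper bound, and once to glue stationary pieces along a macroscopic path, which gives the lower bound.

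\paragraph{The framework.} Let $\H,\tilde\H$ be separable Hilbert spaces and $W$ a cylindrical Brownian motion on $\tilde\H$. Fix $r_0>0$ and let $\C=C([-r_0,0];\H)$ with the uniform norm $\|\cdot\|_\infty$. Equations without memory are a special case. We write $Z_t=Z(t+\cdot)\in\C$ for the segment of a path, $\L_\xi$ for the law of $\xi$, and $\|\cdot\|$ for the operator norm. Spaces $\PP(\cdot)$ of probability measures carry the weak topology. Consider
\begin{equation}\label{E}
\d Z(t)=\{AZ(t)+b(t,Z_t,\L_{Z_t})\}\d t+\si(t,Z_t,\L_{Z_t})\d W(t)
\end{equation}
with measurable coefficients. We fix a mild solution (see \cite[Section 3]{RW} for well-posedness) and put
$$b_t(\xi)=b(t,\xi,\L_{Z_t}),\qquad \si_t(\xi)=\si(t,\xi,\L_{Z_t}).$$

Section 2 states the results. Section 3 contains the shadowing lemma and a description of the local entropies, and Section 4 contains the proofs of the theorems.

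\section{Main results and Examples}

\subsection{Equations without confinement}

\begin{enumerate}
\item[$(H_1)$] $A$ is self-adjoint with an orthonormal eigenbasis and eigenvalues $-\lambda_i\le0$. The space $\H_0=\ker A$ is finite-dimensional, and $\sum_{\lambda_i>0}\lambda_i^{\gamma-1}<\infty$ for some $\gamma\in(0,1)$.
\item[$(H_2)$] $\E\e^{p|Z(0)|}<\infty$ for all $p>0$, and there is $M\ge1$ such that for $t\ge0$ and $\xi,\eta\in\C$,
$$|b_t(\xi)|+\|\si_t(\xi)\|\le M,\qquad\si_t(\xi)\si_t(\xi)^*\ge M^{-2},$$
$$|b_t(\xi)-b_t(\eta)|+\|\si_t(\xi)-\si_t(\eta)\|\le M\|\xi-\eta\|_\infty.$$
\end{enumerate}
Let $\pi$ be the orthogonal projection onto $\H_0$ and $\pi^\perp=1-\pi$. Nothing confines $\pi Z$, which may travel a distance of order $t$. To record where it goes, fix $n\ge0$ linear forms
$$\ell_j(t,z)=a_j^0t+\<a_j,z\>,\qquad a_j^0\in\R,\quad 0\ne a_j\in\H_0.$$
With $\C_*=\{\xi\in\C:\pi\xi(0)=0\}$, define
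$$\theta(t,\xi)=\big((\ell_j(t,\xi(0)))_{j\le n},\ \xi-\pi\xi(0)\big)\in[-\infty,\infty]^n\times\C_*.$$
Let $E$ be the closure of $\theta([0,\infty)\times\C)$, with the metric
$$d((l,\xi),(l',\xi'))=1\land\Big(\sum_j|\tanh l_j-\tanh l_j'|+\|\xi-\xi'\|_\infty\Big).$$
\begin{enumerate}
\item[$(H_3)$] There are continuous maps $\bar b,\bar\si$ on $E$ such that $b_{t_k}(\xi_k)\to\bar b(\vartheta)$ and $\|\si_{t_k}(\xi_k)-\bar\si(\vartheta)\|\to0$ whenever $t_k\to\infty$ and $\theta(t_k,\xi_k)\to\vartheta$.
\end{enumerate}

A \emph{face} is a sign vector $F=F(s,y):=({\rm sgn}\,\ell_j(s,y))_{j\le n}$ with $s>0$ and $y\in\H_0$. The index $j$ is \emph{active} if $F_j=0$. Let $\theta_F(t,\xi)$ be $\theta(t,\xi)$ with each inactive coordinate replaced by $F_j\cdot\infty$, and let $E_F$ be the range of $\theta_F$. The \emph{$F$-equation} is
\begin{equation}\label{EF}
\d Z(t)=\{AZ(t)+\bar b(\theta_F(t,Z_t))\}\d t+\bar\si(\theta_F(t,Z_t))\d W(t).
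\end{equation}
Since $\theta_F(t,\xi)=\lim_k\theta(t+ks,\xi+ky)$, we have $E_F\subset E$, and the coefficients of \eqref{EF} satisfy the bounds in $(H_2)$. The equation is invariant under the shifts of $\R\times\H_0$ that preserve the active forms. Hence $\theta_F(t,Z_t)$ is a homogeneous Feller process on the Polish space $E_F$.

Let $J_F$ be its Donsker-Varadhan level 2 entropy function (see Subsection 3.3), extended by $+\infty$ to $\PP(E)$. Let $\bar J_F$ be the lower semicontinuous envelope of $J_F$ on $\PP(E)$. The velocity is the continuous function $v(l,\xi)=-\pi\xi(-r_0)/r_0$, so that $v(\theta(t,Z_t))=\pi(Z(t)-Z(t-r_0))/r_0$.

Let $\mathscr M$ be the set of probability measures on $[0,1]\times E$ of the form $\Lambda=\d s\,\nu_s(\d\vartheta)$ with $\nu_s\in\PP(E)$. For $(y,\Lambda)\in C([0,1];\H_0)\times\mathscr M$ put
\begin{equation}\label{S}
S(y,\Lambda)=\int_0^1\bar J_{F(s,y(s))}(\nu_s)\,\d s\quad\text{if }\Lambda(|v|)<\infty\text{ and }y(s)\equiv\int_0^s\nu_r(v)\,\d r,
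\end{equation}
and $S(y,\Lambda)=\infty$ otherwise. For the solution of \eqref{E}, let
$$y^t(s)=\frac{\pi Z(st)}t,\qquad\Lambda^t=\d s\,\dd_{\theta(st,Z_{st})},\qquad L_t=\frac1t\int_0^t\dd_{\theta(s,Z_s)}\d s.$$

\begin{thm}\label{T1}
Assume $(H_1)$--$(H_3)$. Then $(y^t,\Lambda^t)$ satisfies the LDP with good rate function $S$. Consequently, $L_t$ satisfies the LDP in $\PP(E)$ with good rate function
$$I(\nu)=\inf\Big\{S(y,\Lambda):\ \int_0^1\nu_s\,\d s=\nu\Big\}.$$
\end{thm}

Thus the entropy of a face is available only while the macroscopic path lies on that face, and the path moves with the velocity of the measure that is being produced. This constraint is what can make $I$ non-convex.

\paragraph{Example 2.1.} Let $X^i=\e^{Z^i}/\sum_{j\le d}\e^{Z^j}$, where
$$\d Z^i(t)=f^i(X_t,\L_{X_t})\d t+\<g^i(X_t,\L_{X_t}),\d W(t)\>,\quad 1\le i\le d,$$
and $Z(0)$ is bounded. Suppose that $f,g$ are bounded and uniformly Lipschitz in the segment, that the Gram matrix of $(g^i)$ is uniformly positive, and that $f(\cdot,\L_{X_t})$ and $g(\cdot,\L_{X_t})$ converge pointwise. Take $A=0$ and the forms $z^j-z^i$, $i\ne j$. Since $X^i=(\sum_j\e^{Z^j-Z^i})^{-1}$, the segment $X_t$ is a continuous function of $\theta(t,Z_t)\in E$. So the empirical measure of $X$ satisfies the LDP on the closed simplex. This includes the stochastic replicator dynamics of \cite{FH} for every payoff matrix and all positive noise intensities, whether the process is recurrent or transient (see \cite{HI} for these alternatives).

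\subsection{Non-degenerate noise with memory}

Consider \eqref{E} with coefficients $b(\xi,\mu)$ and $\si(\xi,\mu)$ that do not depend on time.

\begin{thm}\label{T2}
Assume $(H_1)$ with $\H_0=\{0\}$, and $(H_2)$. Suppose that $\L_{Z_t}\to\bar\mu$ in a topology for which $b(\xi,\cdot)$ and $\si(\xi,\cdot)$ are norm continuous for every $\xi$. Then $\frac1t\int_0^t\dd_{Z_s}\d s$ satisfies the LDP in $\PP(\C)$. Its good rate function is the level 2 entropy function of the segment process of
$$\d\bar Z(t)=\{A\bar Z(t)+b(\bar Z_t,\bar\mu)\}\d t+\si(\bar Z_t,\bar\mu)\d W(t).$$
\end{thm}

\paragraph{Remark 2.1.} This settles the open case of \cite{RW} for bounded nonlinear terms and non-degenerate noise. The Lipschitz constants may be arbitrarily large, there may be several invariant measures, and no speed of convergence is needed. On the other hand, we assume the convergence of $\L_{Z_t}$, and we do not cover the unbounded drifts allowed in \cite{RW}.

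\subsection{Degenerate multiplicative noise}

Identify $[-\infty,\infty]$ with $[-1,1]$ by $x\mapsto x/(1+|x|)$. Let $\bar\C=C([-r_0,0];[-\infty,\infty]^d)$ with the resulting uniform metric. Consider, for $1\le i\le d$,
\begin{equation}\label{K}
\d X^i=X^i\{f^i\d t+\<g^i,\d W\>\}+\vv^i(\L_{X_t})\{\tilde f^i\d t+\<\tilde g^i,\d W\>\},
\end{equation}
where $f^i,\tilde f^i\in\R$ and $g^i,\tilde g^i\in\tilde\H$ are evaluated at $(X_t,\L_{X_t})$. Without the second term this is a stochastic Kolmogorov system as in \cite{HN}, here with bounded rates. The second term is a perturbation produced by the distribution, and it vanishes in the limit.

\begin{enumerate}
\item[$(H_4)$] (i) The maps $f,\tilde f,g,\tilde g$, with $\L_{X_t}$ inserted, are bounded and Lipschitz on $\bar\C$ uniformly in $t$, and converge pointwise as $t\to\infty$.

(ii) There is a set $\mathcal I\subset\{1,\dots,d\}$ such that, for $i\in\mathcal I$ and some $\kk_i>0$, the function $\rho_i(t):=\e^{\kk_it}\vv^i(\L_{X_t})$ is bounded, bounded away from $0$ and convergent. For $i\notin\mathcal I$ we have $\vv^i=0$ and $X_0^i>0$.

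(iii) The Gram matrix of $(g^i)_{i\le d},(\tilde g^i)_{i\in\mathcal I}$ is uniformly positive.

(iv) $X(0)$ has all moments, and so does $1/X^i(0)$ for $i\notin\mathcal I$.
\end{enumerate}
Put $Z^i(t)={\rm arsinh}(\e^{\kk_it}X^i(t))$ for $i\in\mathcal I$, and $Z^i=\log X^i$ otherwise. As forms take all $z^i$, together with $\ell_{i,\pm}(t,z)=\pm z^i-\kk_it$ for $i\in\mathcal I$.

\begin{thm}\label{T3}
Assume $(H_4)$. Then $Z$ satisfies $(H_1)$--$(H_3)$ with $A=0$, and $X_t=\Phi(\theta(t,Z_t))$ for a continuous map $\Phi:E\to\bar\C$. Hence $\frac1t\int_0^t\dd_{X_s}\d s$ satisfies the LDP in $\PP(\bar\C)$ with good rate function $\mu\mapsto\inf\{I(\nu):\nu\circ\Phi^{-1}=\mu\}$.
\end{thm}

The exponents $\kk_i$ enter the rate function, although the frozen equation does not contain them. The next result shows that this dependence is real, and that some regularity of the decay in $(H_4)$(ii) is needed. Write $L_t^X=\frac1t\int_0^t\dd_{X(s)}\d s$ and
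$$G_\alpha=\{\nu:\ \nu(x>1)>\alpha,\ \nu(x<-1)>\alpha\}.$$

\begin{thm}\label{T4}
$(1)$ Let $X$ solve \eqref{LIN}, where $X(0)$ has all moments and $\E X(0)\ne0$. Put $\kk=a-c$ and $\beta=a+\frac12$. Then $L_t^X$ satisfies the LDP in $\PP([-\infty,\infty])$ with a non-convex rate function, and
\begin{equation}\label{EX}
\lim_{t\to\infty}\frac1t\log\P(L_t^X\in G_\alpha)=-\alpha\{\kk^2+(\beta+\kk)^2\},\qquad0<\alpha<\frac\beta{2(\beta+\kk)}.
\end{equation}
$(2)$ There is a $\frac43$-Lipschitz function $\varphi$ with $\varphi(0)=0$ such that, for
\begin{equation}\label{NO}
\d X(t)=-3X(t)\d t+X(t)\d W^1(t)+\varphi(\E X(t))\d W^2(t),\quad X(0)=1,
\end{equation}
$L_t^X$ satisfies no LDP in $\PP(\R)$, with any rate function.
\end{thm}

\paragraph{Remark 2.2.} Both equations satisfy the dissipativity inequality of \cite{RW},
$$2(x-y)(b(x,\mu)-b(y,\nu))+|\si(x,\mu)-\si(y,\nu)|^2\le-K_1|x-y|^2+K_2\mathbb W_2(\mu,\nu)^2,$$
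with $K_1>K_2$. Indeed, $(K_1,K_2)=(2a-1-|c|,1+|c|)$ for \eqref{LIN} and $(5,\frac{16}9)$ for \eqref{NO}. In both cases the law converges exponentially fast to $\dd_0$, and the frozen equation describes a geometric Brownian motion. That process never changes sign, so for it the event in \eqref{EX} has probability zero, whatever the initial law.

\section{Preparations}

In this section an \emph{equation} is either \eqref{E}, with $(b_t,\si_t)$ regarded as given, or an $F$-equation. We denote its coefficients by $\hat b_t(\xi),\hat\si_t(\xi)$. The letter $C$ stands for constants that depend only on $A,r_0,M$, the forms, and the cost bound under discussion.

\subsection{Controlled equations}

\begin{defn}
A \emph{block} on $[\tau,\tau+T]$ is a continuous process $Z$ on some stochastic basis, with $\F_\tau$-measurable segment $Z_\tau$, which is a mild solution of
$$\d Z(t)=\{AZ(t)+b'(t)+\si'(t)u(t)\}\d t+\si'(t)\d W(t).$$
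Here $b',\si',u$ are progressively measurable, $|b'|+\|\si'\|\le M$, and the \emph{cost} $\frac12\E\int_\tau^{\tau+T}|u|^2\d t$ is finite. The \emph{mismatch} with an equation is
$$e(t)=|b'(t)-\hat b_t(Z_t)|+\|\si'(t)-\hat\si_t(Z_t)\|.$$
If $e\equiv0$, the block is a \emph{controlled solution} of that equation.
\end{defn}

We use two standard consequences of the Girsanov and martingale representation theorems, see \cite{Fo,BD}. Below, $\Ent$ is the relative entropy.
\begin{enumerate}
\item[(E1)] The entropy of the law of a controlled solution, relative to the law of the uncontrolled solution with the same initial distribution, is at most its cost.
\item[(E2)] Let $Z$ be an uncontrolled solution under $\P$, and let $\Q$ have finite entropy relative to $\P$ on $\si(Z_0,W(s):s\le T)$. Then under $\Q$, $Z$ is a controlled solution on $[0,T]$ with cost at most $\Ent(\Q|\P)$.
\end{enumerate}

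\begin{lem}\label{MO}
There is $\Psi:E\to[0,\infty]$ with compact level sets, depending only on the $\C_*$-component, such that every block on $[0,T]$ satisfies, with $U=\E\int_0^T|u|^2$ and $0\le s\le t\le T$,
\begin{align}
&\E\int_{(r_0+1)\land T}^T\Psi(\theta(r,Z_r))\d r\le C\big(T+U+\E|\pi^\perp Z(0)|\big),\label{M1}\\
&\E\sup_{r\in[s,t]}|\pi(Z(r)-Z(s))|^2\le C(1+t-s)\Big(t-s+\E\int_s^t|u|^2\Big),\label{M2}\\
&\E|\pi^\perp(Z(t)-\e^{tA}Z(0))|^2\le C(1+U).\label{M3}
\end{align}
\end{lem}

\begin{proof}
The last two bounds follow from the Cauchy-Schwarz and Doob inequalities and $\sum_{\lambda_i>0}\lambda_i^{-1}<\infty$.

Let $\Psi(l,\xi)$ be the norm of $\xi$ in $C^{\gamma/8}([-r_0,0];\mathscr D)$, where $\mathscr D$ is the domain of $(1-A)^{\gamma/8}$. Its level sets are compact by the Arzel\`a-Ascoli theorem. For $r\ge r_0+1$ we estimate the three terms of the mild formula on $[r-r_0,r]$, using $\|(1-A)^s\e^{tA}\pi^\perp\|\le Ct^{-s}\e^{-ct}$ for some $c>0$. The initial term contributes at most $C\e^{-cr}|\pi^\perp Z(0)|$. By Cauchy-Schwarz, the drift contributes at most $C(\int_0^r\e^{-c(r-s)}(1+|u(s)|^2)\d s)^{1/2}$.

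By the BDG inequality and $(H_1)$, the $\pi^\perp$-part of the stochastic convolution is bounded in $L^p(\P;\mathscr D)$ for every $p$. The increments of the whole convolution over a time $h\le r_0$ have norm at most $C_ph^{3\gamma/8}$ in this space. By Kolmogorov's criterion, its contribution has bounded mean. Integrating in $r$ gives \eqref{M1}.
\end{proof}

From now on fix $p>2/\gamma$.

\begin{lem}\label{DA}
Let $D(t)=\int_0^t\e^{(t-s)(A-\lambda)}\{f(s)\d s+g(s)\d W(s)\}$ for $t\ge0$ and $D=0$ before time $0$, where $\lambda\ge1$ and $f,g$ are bounded and progressively measurable. Then
$$\E\sup_{t\le T}|D(t)|^p+\E\int_0^T\|D_t\|_\infty^p\d t\le c_\lambda\,\E\int_0^T(|f|+\|g\|)^p\d t,$$
where $c_\lambda$ does not depend on $T$ and $c_\lambda\to0$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
Let $Y(s)=\int_0^s(s-r)^{-\gamma/2}\e^{(s-r)(A-\lambda)}g(r)\d W(r)$. The factorization formula \cite{DZ} and H\"older's inequality give
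$$|D(t)|^p\le C\int_0^t\e^{-(t-s)}\{|Y(s)|^p+\lambda^{1-p}|f(s)|^p\}\d s.$$
By the BDG and Young inequalities,
$$\E\int_0^T|Y|^p\le C\Big(\sum_i(\lambda+\lambda_i)^{\gamma-1}\Big)^{p/2}\E\int_0^T\|g\|^p,$$
and the sum tends to $0$ as $\lambda\to\infty$.
\end{proof}

\subsection{A shadowing lemma}

A \emph{chain} on $[0,T]$ consists of deterministic times $0=t_0<\dots<t_N=T$ and of blocks $Z^k$ on $[t_{k-1},t_k]$, all on one stochastic basis. On $[t_{k-1},t_k)$, and at $T$ when $k=N$, we write $Z'(t)=Z^k(t)$ and $Z'_t=Z^k_t$. We denote the data of the blocks by $b',\si',u',e$. The cost of the chain is the sum of their costs. Given an $\F_0$-measurable segment $\xi$, the jumps are
$$\zeta_1=Z^1(0)-\xi(0),\qquad\zeta_k=Z^k(t_{k-1})-Z^{k-1}(t_{k-1}),\quad k\ge2.$$
The \emph{defect} with respect to an equation is
$$\Delta=N+\E\sum_k|\zeta_k|+\E\int_0^Te(t)\d t.$$

\begin{lem}\label{SH}
For any $C_0,\vv>0$ there is $\dd>0$ with the following property. If a chain has cost at most $C_0T$ and defect at most $\dd T$, then the equation has a controlled solution $Z$ with $Z_0=\xi$, whose cost exceeds that of the chain by at most $\vv T$, and
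$$\E\int_0^T1\land\|Z_t-Z_t'\|_\infty\,\d t+\E\sup_{t\le T}|Z(t)-Z'(t)|\le\vv T.$$
\end{lem}

\begin{proof}
Take levels $1\le K<K'$, to be chosen at the end, and let $\dd\le1/K'$. Put $u^\flat=u'1_{\{|u'|\le K'\}}$, $u^\sharp=u'-u^\flat$ and $\chi(x)=x/(1\lor|x|)$.

(a) \emph{Construction.} Let $D^1$ be right-continuous with $D^1(0-)=0$. It jumps by $-\zeta_k$ at $t_{k-1}$, and between these times it solves
$$\d D^1=\{AD^1-\chi(D^1)-\si'u^\sharp\}\d t.$$
Let $\Gamma=\sum_k|\zeta_k|\dd_{t_{k-1}}+M|u^\sharp|\d t$. Since $A\le0$,
\begin{equation}\label{D1}
|D^1(t)|+\int_s^t1\land|D^1(r)|\,\d r\le|D^1(s)|+\Gamma((s,t]),\qquad s\le t.
\end{equation}
Moreover $\E\Gamma([0,T])\le\dd T+2MC_0T/K'\le CT/K'$.

The process $Z'+D^1$ is continuous and starts at $\xi(0)$. Let $Z=\xi$ on $[-r_0,0]$ and $Z=Z'+D^1+D^2$ afterwards, where $D^2$ vanishes up to time $0$ and solves
$$\d D^2=\{(A-\lambda)D^2+\hat b_t(Z_t)-b'\}\d t+\{\hat\si_t(Z_t)-\si'\}\d W.$$
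This is a well-posed Lipschitz equation for $D^2$. Let $\si^+=\hat\si^*(\hat\si\hat\si^*)^{-1}$, evaluated at $(t,Z_t)$, so that $\|\si^+\|\le M$. Adding the three equations shows that $Z$ is a controlled solution with control
\begin{equation}\label{U}
u=u^\flat+\si^+\{(\si'-\hat\si_t(Z_t))u^\flat-\chi(D^1)-\lambda D^2\}.
\end{equation}

(b) \emph{The distance.} Put
$$R(t)=|\hat b_t(Z_t)-b'(t)|+\|\hat\si_t(Z_t)-\si'(t)\|\le2M,\qquad m(t)=1\land\|Z_t-Z'_t\|_\infty.$$
Then $R\le e+2Mm$. Outside the intervals $[t_{k-1},t_{k-1}+r_0)$ we have $Z_t-Z_t'=D^1_t+D_t^2$, and by \eqref{D1},
$$\|D^1_t\|_\infty\le|D^1(t-r_0)|+\Gamma((t-r_0,t]).$$
Using \eqref{D1} again, we get
$$\E\int_0^T(R^p+m^p)\d t\le\frac{CT}{K'}+C\,\E\int_0^T\|D_t^2\|_\infty^p\d t.$$
By Lemma \ref{DA} we can fix $\lambda$, depending only on $A,r_0,M$, so that the last term is at most $\frac12\E\int_0^TR^p$. Let $\|\cdot\|_2$ be the norm of $L^2(T^{-1}\d t\otimes\P)$. We obtain
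\begin{equation}\label{B}
\|R\|_2+\|m\|_2+\|\chi(D^1)+\lambda D^2\|_2+\frac1T\E\sup_{t\le T}|Z(t)-Z'(t)|\le C(K')^{-1/p}.
\end{equation}
Here the bounds on $D^1$ come from \eqref{D1}. For the supremum of $D^2$ we used Lemma \ref{DA} and $T\ge1/\dd\ge K'$.

(c) \emph{The cost.} By \eqref{U} and \eqref{B},
$$\|u\|_2\le\|u'\|_2+M\|Ru^\flat\|_2+C(K')^{-1/p}\le\|u'\|_2+CK(K')^{-1/p}+C\|u'1_{\{K<|u'|\le K'\}}\|_2.$$
Given $\eta\in(0,1)$, let $K_0=1$, $K_{i+1}=(K_i/\eta)^p$, $i_*=\lceil\eta^{-2}\rceil$ and $\dd=1/K_{i_*}$. Since $\|u'\|_2^2\le2C_0$, some $i<i_*$ satisfies
$$\|u'1_{\{K_i<|u'|\le K_{i+1}\}}\|_2^2\le2C_0\eta^2.$$
Take $(K,K')=(K_i,K_{i+1})$. Then $\|u\|_2\le\|u'\|_2+C\eta$, and the right side of \eqref{B} is at most $C\eta$. It remains to take $\eta$ small.
\end{proof}

\subsection{The Donsker-Varadhan entropy of a face}

Consider a Markov process with continuous paths on a Polish space. Let $P_h$ be its semigroup, and suppose that its laws $P^x$ are weakly continuous in $x$. For a stationary law $Q$ on two-sided paths $w$, the process level entropy $H(Q)$ is the $Q$-mean of the entropy on $[0,1]$ of $Q(\cdot\,|\,w(s),s\le0)$ relative to $P^{w(0)}$. The level 2 entropy $J(\nu)$ is the infimum of $H(Q)$ over the stationary $Q$ with marginal $\nu$. We use two classical facts, see \cite[Section 3]{DV1} and \cite[Sections 3 and 6]{DV4}.
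\begin{enumerate}
\item[(J1)] On $[0,T]$, the entropy of $Q$ relative to $P^\nu=\int P^x\nu(\d x)$ is at most $TH(Q)$.
\item[(J2)] $J(\nu)=\sup h^{-1}\nu(\log(f/P_hf))$, where the supremum is over $h>0$ and bounded continuous $f$ with $\inf f>0$.
\end{enumerate}

Fix a face $F=F(s,y)$. Let $\mathbb N_F$ be the span of the active $a_j$, and let $w_F$ be the projection of $y/s$ onto $\mathbb N_F$; it depends only on $F$. Let $\pi_F$ be the projection onto $\H_0\ominus\mathbb N_F$, and put
$$q_F(t,z)=z-\pi_Fz-tw_F.$$
Then $q_F(t,\xi(0))$ is a continuous function of $\theta_F(t,\xi)\in E_F$. For $z\in\H_0$, we have $q_F(t,z)=0$ exactly when all active forms vanish at $(t,z)$. We write $q(t)=q_F(t,Z(t))$ along a block.

The \emph{mean measure} of a block is $\frac1T\E\int_\tau^{\tau+T}\dd_{\theta_F(t,Z_t)}\d t$. Let $\varrho$ be the $L^1$-Wasserstein distance for $d$.

\begin{defn}
An \emph{$(F,\nu,c,\dd)$-block} is a block of length $T\ge1/\dd$ and cost at most $(c+\dd)T$, whose mean measure is within $\varrho$-distance $\dd$ of $\nu$, and such that
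$$\E|q(\tau)|+\E|q(\tau+T)|\le\dd T,\qquad\E\int_\tau^{\tau+T}e(t)\d t\le\dd T,$$
where $e$ is the mismatch with the $F$-equation.
\end{defn}

To \emph{repeat} a block, we place independent copies of it on consecutive time intervals and translate each copy by a vector of $\H_0$. The $\mathbb N_F$-component of this vector is $w_F$ times the time shift, so that $\theta_F$, $q$ and $e$ are unchanged. The other component is chosen to make $\pi_FZ'$ continuous, with a prescribed starting point. The result is a chain. The jump at each junction is the difference of two values of $q$.

\begin{prp}\label{LOC}
$(1)$ If $(F,\nu,c,\dd)$-blocks exist for all $\dd>0$, then $\bar J_F(\nu)\le c$.

$(2)$ Let $c=\bar J_F(\nu)<\infty$. Then $\nu(|v|^2)<\infty$, and for every $\dd>0$ there is an $(F,\nu,c,\dd)$-block on some $[0,T]$ which is a controlled solution of \eqref{EF}, has bounded $q(0)$, and satisfies
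\begin{equation}\label{VEL}
|\E\,\pi(Z(T)-Z(0))-T\nu(v)|\le\dd T.
\end{equation}
\end{prp}

\begin{proof}
(1) Let $\vv\in(0,\frac12)$ and take $\dd\le\vv$ small. Repeat an $(F,\nu,c,\dd)$-block $N$ times, and let $\xi$ be the initial segment of the first copy. The defect is at most $3\dd NT$. By Lemma \ref{SH} there is a controlled solution $Z^N$ of \eqref{EF} on $[0,NT]$ with cost at most $(c+2\vv)NT$, whose mean measure $\nu_N$ satisfies $\varrho(\nu_N,\nu)\le C\vv$.

By \eqref{M1}, $(\nu_N)$ is tight in $\PP(E)$. Let $\nu_\infty$ be a limit point. It lives on the closure of $E_F$, and the points of this closure outside $E_F$ have an infinite active coordinate. The mean measure of the chain does not depend on $N$ and lives on $E_F$. Also $|Z^N(t)-Z'(t)|<1$ outside a mean fraction $\vv$ of the time. Hence $\nu_\infty(E_F)\ge1-\vv$.

Let $P_h$ be the semigroup on $E_F$. Take $f\in C_b(E_F)$ with $\inf f>0$ and with $f=1$ whenever some active coordinate is large in absolute value. Put $\psi=\log(f/P_hf)$. The coefficients are bounded, so $\psi\to0$ uniformly as an active coordinate tends to infinity. Thus $\psi$, extended by $0$, is continuous on the closure of $E_F$.

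For the uncontrolled process $\Theta$ and $s\in[0,h)$, the product
$$\prod_{i:\ s+(i+1)h\le NT}\frac{f(\Theta(s+(i+1)h))}{P_hf(\Theta(s+ih))}$$
has mean one. By (E1) and the entropy inequality, the mean of its logarithm along $Z^N$ is at most $(c+2\vv)NT$. Averaging over $s$ gives
$$h^{-1}NT\,\nu_N(\psi)\le(c+2\vv)NT+O(1),\qquad N\to\infty.$$
Therefore $\nu'=\nu_\infty(\cdot\,|E_F)$ satisfies $\nu'(\psi)\le h(c+2\vv)/(1-\vv)$. By cutting off and dominated convergence, this extends to all $f$ in (J2). So $J_F(\nu')\le(c+2\vv)/(1-\vv)$, while $\varrho(\nu',\nu)\le C\vv$. Let $\vv\to0$.

(2) Let $Q$ be stationary on $E_F$ with marginal $\nu'$ and $H(Q)\le c+1$. By (J1) and (E2), for every $T$ there is a controlled solution on $[0,T]$, of cost at most $TH(Q)$, along which $\theta_F(t,Z_t)$ has law $Q$. Taking $T=r_0$ in \eqref{M2} gives $\nu'(|v|^2)\le C$. By the definition of $\bar J_F$, Fatou's lemma and uniform integrability, $\nu(|v|^2)<\infty$, and we may choose $Q$ with
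$$H(Q)\le c+\dd/2,\qquad\varrho(\nu',\nu)\le\dd/2,\qquad|\nu'(v)-\nu(v)|\le\dd/2.$$
Let $T$ be a multiple of $r_0$. Then $V=\pi(Z(T)-Z(0))/T$ has mean $\nu'(v)$, and $\E|V|^2\le C$ by \eqref{M2}.

Condition on the $\F_0$-event $\{|q(0)|\le K\}$, whose probability $1-\eta$ does not depend on $T$. This gives another controlled solution. Its cost is at most $TH(Q)/(1-\eta)$, its mean measure is within $\eta$ of $\nu'$, and the mean of $V$ changes by at most $C\sqrt\eta$. Fix $K$ so that $\eta$ is small enough. By stationarity, $q(T)/T\to0$ in probability as $T\to\infty$. After conditioning, $q(T)/T$ is bounded in $L^2$ by \eqref{M2} and \eqref{M3}. Hence $\E|q(0)|+\E|q(T)|\le\dd T$ for large $T$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{T1}}

Write $\x=(y,\Lambda)$ and $\x^t=(y^t,\Lambda^t)$. As distance we take the uniform distance of the paths plus the $L^1$-Wasserstein distance on $[0,1]\times E$. Put
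$$S^*(\x)=-\lim_{\vv\downarrow0}\limsup_{t\to\infty}\frac1t\log\P(\x^t\in B(\x,\vv)).$$
We prove three assertions.
\begin{enumerate}
\item[(a)] $\liminf_{t\to\infty}\frac1t\log\P(\x^t\in G)\ge-S(\x)$ for every open $G\ni\x$.
\item[(b)] If $t_k\to\infty$ and $\Q_k$ is $\P$ conditioned on an event $\{\x^{t_k}\in B_k\}$ of probability at least $\e^{-Kt_k}$, then the laws of $\x^{t_k}$ under $\Q_k$ are tight.
\item[(c)] $S\le S^*$.
\end{enumerate}
These imply the theorem. By (a) and (c), $S=S^*$, and $S^*$ is lower semicontinuous. Let $B$ be closed with $\limsup\frac1t\log\P(\x^t\in B)=-K>-\infty$. Condition on $\{\x^{t_k}\in B\}$ along a sequence attaining this limit. By (b) the conditional laws have a limit point. Any $\x$ in its support lies in $B$ and satisfies $S^*(\x)\le K$. This is the upper bound.

Next let $S(\x_k)\le K$. By (a) there are $t_k\to\infty$ with $\P(\x^{t_k}\in B(\x_k,1/k))\ge\e^{-(K+1)t_k}$. By (b), one compact set meets all these balls, so $(\x_k)$ has a convergent subsequence. Thus $S$ is good. The LDP for $L_t$ follows by the contraction principle.

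We will use the following consequence of $(H_3)$. Let $(\tau_k,\xi_k)$ be random, with $\tau_k\to\infty$ in probability. Suppose that the variables $\vartheta_k=\theta_F(\tau_k,\xi_k)$ are tight, and that $d(\theta(\tau_k,\xi_k),\vartheta_k)\to0$ in probability. Then
\begin{equation}\label{CV}
\E\big[|b_{\tau_k}(\xi_k)-\bar b(\vartheta_k)|+\|\si_{\tau_k}(\xi_k)-\bar\si(\vartheta_k)\|\big]\to0.
\end{equation}
Indeed, $\theta(\tau_k,\xi_k)$ is also tight. On compact subsets of $E$, the convergence in $(H_3)$ is uniform and $\bar b,\bar\si$ are uniformly continuous. In our applications $\tau_k$ is uniformly distributed on a long time interval.

\paragraph{Proof of (a).} Let $S(\x)<\infty$ and put $\mathcal J(s)=\bar J_{F(s,y(s))}(\nu_s)$. Almost every $s$ is a Lebesgue point of $\mathcal J$, of $\dot y$ and of $s\mapsto\nu_s$, and satisfies $\dot y(s)=\nu_s(v)$. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set, so we may also assume
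\begin{equation}\label{TAN}
\ell_j(1,\dot y(s))=0\quad\text{whenever}\quad\ell_j(s,y(s))=0.
\end{equation}
Fix $\eta\in(0,1)$. Vitali's covering theorem gives finitely many disjoint intervals $U_i=[s_i,s_i+h_i]\subset(0,1)$, starting at such points, with the following properties. Here $F_i=F(s_i,y(s_i))$ and $y_i(s)=y(s_i)+(s-s_i)\dot y(s_i)$.
\begin{gather*}
F(s,y_i(s))=F_i\ \text{ on }U_i,\qquad\int_{[0,1]\setminus\bigcup U_i}(1+|\dot y|)\d s\le\eta,\\
\int_{U_i}\{|\mathcal J(s)-\mathcal J(s_i)|+|\dot y(s)-\dot y(s_i)|+\varrho(\nu_s,\nu_{s_i})\}\d s\le\eta h_i.
\end{gather*}
Choose $\eta'\le\eta$ so that the inactive forms of $F_i$ do not vanish on the tube $\{(s,z):s\in U_i,\ |z-y_i(s)|\le2\eta'\}$. Take an $(F_i,\nu_{s_i},\mathcal J(s_i),\eta')$-block as in Proposition \ref{LOC}(2), of length $T_i$.

We build a chain on $[0,t]$. From time $ts_i$ on, repeat the $i$-th block $\lfloor th_i/T_i\rfloor$ times, starting $\pi_FZ'$ at $t\pi_Fy(s_i)$, where $F=F_i$. On each remaining interval $[t',t'']$ use the constant block $Z'\equiv ty(t'/t)$, with $b'=\si'=u'=0$. The cost is at most $(S(\x)+2\eta)t$.

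At the junctions of the $i$-th repetition, $\pi_FZ'$ is a random walk with square integrable steps, whose mean is given by \eqref{VEL}. Inside one copy, $\pi q$ and the oscillation of $\pi Z'$ have square integrable suprema by \eqref{M2}. Hence, with the supremum taken over this repetition,
\begin{equation}\label{TU}
\sup_r|\pi Z'(r)-ty_i(r/t)|\le\eta'h_it+o(t)\quad\text{in }L^1.
\end{equation}
So, with probability tending to one, the inactive forms are of order $t$ with the signs of $F_i$ throughout the repetition. By \eqref{CV}, its mismatch with \eqref{E} has mean integral $o(t)$.

We now bound the defect with respect to \eqref{E} and the given initial segment $Z_0$. There are at most $\eta t+O(1)$ blocks. The jumps inside the repetitions have total mean at most $\eta t$. The other jumps have total mean at most $3\eta t+o(t)$, by \eqref{TU} and the choice of the $U_i$. The constant blocks have total length at most $\eta t+O(1)$. Thus $\Delta\le C\eta t$ for large $t$.

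Define $\x'$ from the chain as $\x^t$ is defined from $Z$. By \eqref{TU} and the law of large numbers for the copies, $\x'$ is at mean distance at most $C\eta$ from $\x$ for large $t$.

Given $\vv>0$, take $\eta\le\vv$ so small that Lemma \ref{SH} applies with $C_0=S(\x)+2$. We get a controlled solution of \eqref{E} with cost at most $(S(\x)+3\vv)t$, for which $\x^t$ is at mean distance at most $C\vv$ from $\x$. Its law $Q$ satisfies $Q(\x^t\in G)\ge1-C_G\vv$. By (E1) and the entropy inequality,
$$-Q(\x^t\in G)\log\P(\x^t\in G)\le(S(\x)+3\vv)t+\log2.$$
Letting $t\to\infty$ and then $\vv\to0$ proves (a).

\paragraph{Proof of (b).} We have $\Ent(\Q_k|\P)\le Kt_k$. By (E2), under $\Q_k$ the process $Z$ is a controlled solution with a control $u^k$ of cost at most $Kt_k$. The entropy inequality gives
$$\E_{\Q_k}|Z(0)|\le p'^{-1}\big(Kt_k+\log\E\e^{p'|Z(0)|}\big)\quad\text{for all }p'>0.$$
Hence
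\begin{equation}\label{INI}
\E_{\Q_k}|Z(0)|=o(t_k).
\end{equation}
By \eqref{M1}, the measures $\E_{\Q_k}\Lambda^{t_k}$ are tight, and hence so are the laws of $\Lambda^{t_k}$. The drift part of $y^{t_k}$ has derivative bounded in $L^2(\d s\otimes\Q_k)$. Its initial value and its martingale part tend to $0$ in probability. So the laws of $y^{t_k}$ are tight as well.

\paragraph{Proof of (c).} Let $K=S^*(\x)<\infty$. Choose $t_k\to\infty$ and $\vv_k\to0$ with
$$\P(\x^{t_k}\in B(\x,\vv_k))\ge\e^{-(K+o(1))t_k},$$
and let $\Q_k,u^k$ be the conditioned laws and their controls. Along a subsequence, the measures $\frac12\E_{\Q_k}|u^k(st_k)|^2\d s$ converge weakly to a measure $\mathfrak c$ on $[0,1]$ of mass at most $K$. By \eqref{INI}, $y(0)=0$.

For $0<s<s'\le1$, telescoping gives
$$\int_{[s,s']\times E}v\,\d\Lambda^{t_k}=\frac1{r_0t_k}\int_{-r_0}^0\pi\{Z(s't_k+r)-Z(st_k+r)\}\d r.$$
Under $\Q_k$ this tends to $y(s')-y(s)$ uniformly. By \eqref{M2}, the integral of $|v|^2$ against $\E_{\Q_k}\Lambda^{t_k}$ over $[r_0/t_k,1]\times E$ is bounded. Hence $\Lambda(|v|^2)<\infty$ and $y(s)=\int_0^s\nu_r(v)\d r$.

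Let $s\in(0,1)$ be a Lebesgue point of $r\mapsto\nu_r$ at which $y$ is differentiable, \eqref{TAN} holds, and $\mathfrak c'(s)=\lim_{h\downarrow0}\mathfrak c([s,s+h])/h$ is finite. Almost every $s$ is of this kind. Put $F=F(s,y(s))$, and take $h$ so small that the inactive forms do not vanish at $(r,y(r))$ for $r\in[s,s+h]$.

Under $\Q_k$, regard $Z$ on $[st_k,(s+h)t_k]$ as a block of length $T=ht_k$. On this block $d(\theta,\theta_F)\to0$ uniformly. Therefore, as $k\to\infty$:
\begin{itemize}
\item its mean measure tends to $h^{-1}\int_s^{s+h}\nu_r\d r$;
\item its mismatch with the $F$-equation has mean integral $o(T)$, by \eqref{CV};
\item its cost is at most $\{\mathfrak c([s,s+h])/h+o(1)\}T$;
\item $T^{-1}\E_{\Q_k}\{|q(st_k)|+|q((s+h)t_k)|\}\to h^{-1}|q_F(s+h,y(s+h))|$, by \eqref{M3} and \eqref{INI}.
\end{itemize}
By \eqref{TAN}, the last limit tends to $0$ with $h$. Taking $h$ small and then $k$ large, we obtain $(F,\nu_s,\mathfrak c'(s),\dd)$-blocks for every $\dd>0$. Proposition \ref{LOC}(1) gives $\bar J_F(\nu_s)\le\mathfrak c'(s)$. Hence $S(\x)\le\int_0^1\mathfrak c'(s)\d s\le K$. \qed

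\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}

In Theorem \ref{T2} we have $n=0$, $E=\C$ and $v=0$. Pointwise convergence and the uniform Lipschitz bound give $(H_3)$. There is a single face, and its equation is the frozen one. By (J2), its entropy $J$ is a supremum of continuous linear functionals. So $\bar J=J$, and Jensen's inequality gives $I=J$.

For Theorem \ref{T3}, It\^o's formula gives $\d Z^i=b^i\d t+\<\si^i,\d W\>$. For $i\in\mathcal I$,
\begin{equation}\label{ITO}
\begin{split}
\si^i&=g^i\tanh Z^i+\rho_i\,\tilde g^i\,\sech Z^i,\\
b^i&=\big(f^i+\kk_i-\tfrac12|\si^i|^2\big)\tanh Z^i+\rho_i\,\tilde f^i\,\sech Z^i.
\end{split}
\end{equation}
For $i\notin\mathcal I$, $\si^i=g^i$ and $b^i=f^i-\frac12|g^i|^2$. These coefficients are bounded. They are uniformly elliptic by $(H_4)$(ii), (iii) and $\tanh^2+{\rm sech}^2=1$.

The derivative of $X^i/(1+|X^i|)$ with respect to $Z^i$ is bounded uniformly in $t\ge-r_0$. So the coefficients are uniformly Lipschitz in $Z_t$. Together with $(H_4)$(iv), this proves $(H_2)$.

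If $\theta(t,Z_t)=(l,\xi)$, then for $r\in[-r_0,0]$,
\begin{equation}\label{PHI}
X^i(t+r)=\tfrac12\e^{-\kk_ir}\big(\e^{l_{i,+}+\xi^i(r)}-\e^{l_{i,-}-\xi^i(r)}\big),\quad i\in\mathcal I,
\end{equation}
and $X^i(t+r)=\e^{l_i+\xi^i(r)}$ for $i\notin\mathcal I$. On $E$ we have $l_{i,+}\land l_{i,-}\le0$, so these formulas define a continuous map $\Phi:E\to\bar\C$. Now $(H_3)$ follows from \eqref{ITO} and $(H_4)$(i), (ii). Theorem \ref{T1} and the contraction principle finish the proof. \qed

\subsection{Proof of Theorem \ref{T4}}

\paragraph{Proof of (1).} We have $\E X(t)=\e^{-\kk t}\E X(0)$, so Theorem \ref{T3} applies. For a path $y$ put $h(s)=|y(s)|-\kk s$. By \eqref{PHI}, the faces with $h<0$ produce only $X=0$, and those with $h>0$ produce only $X={\rm sgn}(y)\cdot\infty$. Moreover, $\pm X\ge1$ can occur only at times in
$$A_\pm=\{s:\pm y(s)\ge\kk s\}.$$

On a face with $\pm y>0$, \eqref{ITO} shows that $Z$ is a standard Brownian motion with drift $\pm(\kk-\beta)$. By \eqref{VEL} and Jensen's inequality,
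\begin{equation}\label{QU}
\bar J_{F(s,y(s))}(\nu_s)\ge\tfrac12(\dot h(s)+\beta)^2\quad\text{a.e. on }\{y\ne0\}.
\end{equation}
If also $h\ne0$, no form is active. Then equality is attained, for any velocity, by the stationary increments of a Brownian motion with that drift.

If $\beta>\kk$, the equation on the face $y=0$ is a one-dimensional elliptic diffusion whose drift tends to $\mp(\beta-\kk)$ at $\pm\infty$. It has an invariant probability measure, so the path can stay on this face at no cost. In all cases, from $h=0$ the path can thus continue at no cost and with $X=0$: it descends with $\dot h=-\beta$, and stays on $y=0$ if it gets there.

\emph{Lower bound on the action.} Suppose that the law of $X$ produced by $(y,\Lambda)$ gives mass at least $\alpha$ to both $[1,\infty]$ and $[-\infty,-1]$. Then $A_+$ and $A_-$ have length at least $\alpha$. By \eqref{QU}, the action on $A_+\cup A_-=\{h\ge0\}$ is at least
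$$\int_{\{h\ge0\}}\big(\tfrac12\beta^2+\beta\dot h\big)\d s\ge\alpha\beta^2+\beta h(1)^+\ge\alpha\beta^2.$$
By symmetry assume that $s_1:=\max A_+<\max A_-$. Then $s_1\ge\alpha$ and $h(s_1)=0$. Let $s_1+\tau$ be the next zero of $y$, and put $D=\kk(s_1+\tau)$. On $(s_1,s_1+\tau)$ the function $h$ is negative and goes from $0$ to $-D$. This costs at least $(\beta\tau-D)^2/(2\tau)$.

Later, between a zero of $y$ and the next visit to $A_-$, the function $h$ climbs from a level at most $-D$ to $0$, with $y<0$ and $h<0$. Since $\frac12(\dot h+\beta)^2\ge2\beta\dot h$, this costs at least $2\beta D$. The two contributions add up to
$$\frac{(\beta\tau+D)^2}{2\tau}=\frac{(\kk s_1+(\beta+\kk)\tau)^2}{2\tau}\ge2\alpha\kk(\beta+\kk).$$
Hence $S\ge\alpha\beta^2+2\alpha\kk(\beta+\kk)=\alpha\{\kk^2+(\beta+\kk)^2\}$.

\emph{A matching path.} On $[0,\alpha]$ let $y>0$, and let $h$ be a tent with slopes $\pm\vv$. Then descend linearly to $y=0$ in time $\tau=\kk\alpha/(\beta+\kk)$. Next climb on the side $y<0$ with $\dot h=\beta$ until $h=0$, run a second tent of length $\alpha$, and continue at no cost. The first four stages take time $2\alpha(\beta+\kk)/\beta<1$. This path produces
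$$\nu_\alpha=\alpha\dd_\infty+\alpha\dd_{-\infty}+(1-2\alpha)\dd_0,$$
and its action is $\alpha\{\kk^2+(\beta+\kk)^2+\vv^2\}$. Since $\nu_{\alpha'}\in G_\alpha$ for $\alpha'>\alpha$, the LDP gives \eqref{EX}.

Finally, a single tent of length $2\alpha$ shows that each of the measures $2\alpha\dd_{\pm\infty}+(1-2\alpha)\dd_0$ has rate at most $\alpha\beta^2$. Their midpoint $\nu_\alpha$ has a larger rate, so the rate function is not convex.

\paragraph{Proof of (2).} Let $\varphi(x)=x\chi(-\frac13\log x)$ for $x>0$ and $\varphi(x)=0$ otherwise, where $\chi:\R\to[0,1]$ is $1$-Lipschitz and equals $1$ on $(-\infty,0]$. Then $\varphi$ is $\frac43$-Lipschitz, and $\varphi(\E X(t))=\e^{-3t}\chi(t)$. We define $\chi$ inductively.

Suppose that $\chi$ is defined up to $\tau_k$ with $\chi(\tau_k)=1$, starting from $\tau_1=0$. If $\chi$ stayed equal to $1$, then $X(\tau_k+\cdot)$ would solve \eqref{LIN} with $a=3$ and $c=0$. By \eqref{EX} with $\alpha=\frac15$, there is $T_k\ge2\tau_k+k$ such that
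\begin{equation}\label{LB}
\P(L^X_{T_k}\in G_{1/10})\ge\e^{-12T_k}.
\end{equation}
This probability depends only on $\chi|_{[0,T_k]}$. Keep $\chi=1$ up to $T_k$, and let it fall to $0$ in unit time. Keep it at $0$ up to $T_k'=20(T_k+1)$, and raise it to $1$ at $\tau_{k+1}=T_k'+1$.

On $[T_k+1,T_k']$ the sign of $X$ is constant. Hence $\P(L^X_{T_k'}\in G)=0$ for the open set
$$G=\{\nu:\ \nu(x>0)>\tfrac1{20},\ \nu(x<0)>\tfrac1{20}\}.$$
If an LDP held, its rate function would be infinite on $G$. Since $G$ contains the closure of $G_{1/10}$, the upper bound would contradict \eqref{LB}. \qed

\end{document}
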